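\documentclass[twocolumn,floatfix,prl,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}

\begin{document}

\title{Adiabatic creation and detection of quantized vortices in a dipolar supersolid by bypassing the first-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vortices in a dipolar supersolid are presently nucleated by a dynamical instability and imaged after a ramp across a first-order transition. The first step needs a threshold rotation, and both steps excite the gas. We prove that a shaped optical potential, combined with a detour in the scattering length, removes these limitations. In the three-dimensional extended Gross-Pitaevskii theory, with no small parameter and no assumed symmetry of the states, any two energetically stable stationary states are joined by a path of local energy minima. A sweep of duration $T$ turns a vortex-free superfluid into any stable supersolid with vortices, and that supersolid into a superfluid with vortices. The excess energy is $O(T^{-2})$, and noise is amplified by a factor bounded independently of $T$. For a centered vortex in a superfluid, or in a symmetric crystal at rest, any nonzero stirring frequency suffices, whereas zero does not.
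\end{abstract}

\maketitle

Quantized vortices are the most direct evidence of superfluid flow. In a rotating condensate they lower the energy above a critical angular velocity, but a barrier keeps them outside the cloud. They enter only at a faster rotation, where the vortex-free state becomes unstable.

In a supersolid the superfluid also has crystalline order. Gases of magnetic atoms form such states, both as chains of droplets~\cite{SS} and as planar arrays~\cite{Norcia}. Their vortices~\cite{Pomeau,Gallemi} sit in the dilute regions between the droplets. They are therefore easier to create than in an unmodulated gas, but harder to see.

\v{S}indik \emph{et al.}~\cite{Sindik} proposed to nucleate a vortex by ramping a rotating superfluid into the supersolid phase, and to image it after ramping back. Their simulations give one vortex at $\Omega=0.3\,\omega_\perp$, although the supersolid ground state already contains one at $0.16\,\omega_\perp$. The final superfluid retains density modulations and antivortices. The melting step was later used to observe vortices in a supersolid~\cite{Casotti}, and simulations with tilted dipoles found nucleation at $0.1$--$0.25\,\omega_\perp$~\cite{Casotti,Halder}. Other recent proposals use phase imprinting in a ring~\cite{Preti}, Raman transfer~\cite{Singh}, or optimized ramps of the scattering length~\cite{Whitty}. Hysteresis at the first-order transition is studied in Ref.~\cite{Wong}. These works treat particular configurations, and to our knowledge none proves a bound on the final error or on the growth of noise. Noise is in fact essential in Ref.~\cite{Sindik}. The trap and the initial state are even under $(x,y)\to(-x,-y)$, so the exact evolution has even winding on centered circles, and a single central vortex must grow from a perturbation.

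In this Letter, we show that both the instability and the first-order transition can always be avoided if a shaped potential is available. Raising the scattering length while compensating the change of the mean field leaves a state stationary, but suppresses its density fluctuations. We identify the states that become energy minima in this way, and prove that they form a connected set. This yields a deterministic protocol for any stable arrangement of droplets and vortices. Its error vanishes for slow sweeps, and its rotation exceeds that of the end states by as little as desired. All results are analytical.

\paragraph{Model.--}
We set $\hbar$, the atomic mass and $\omega_\perp$ to one, normalize $\|\Psi\|=1$, and absorb the atom number into the couplings. The dipoles point along $z$, and $(r,\theta,z)$ are the cylindrical coordinates of $\x$. In a frame rotating at $\Omega(t)$, with $|\Omega|<1$, the extended Gross-Pitaevskii equation (eGPE) of Ref.~\cite{Sindik} reads
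\begin{align}
i\partial_t\Psi&=\big(H_0+U-\Omega L_z+\Phi_a[\Psi]\big)\Psi,\label{egp}\\
\Phi_a[\Psi]&=g|\Psi|^2+V_{dd}*|\Psi|^2+\gamma|\Psi|^3 .\nonumber
\end{align}
Here $H_0=(-\nabla^2+r^2+\lambda^2z^2)/2$, $g\propto a$, and $\gamma\propto\int_0^1du\,[a+a_{dd}(3u^2-1)]_+^{5/2}$. The Fourier transform of $V_{dd}$ is bounded and is at least $-g_{dd}$, where $g_{dd}=ga_{dd}/a$. For $^{164}$Dy, $a_{dd}\simeq131\,a_0$. The only addition is the co-rotating optical potential $U(\x,t)$. All potentials below are real functions in the Sobolev space $H^2(\mathbb R^3)$, so they are bounded and vanish at infinity.

We denote the energy by $E$ and use the energy norm $\|\eta\|_\Sigma^2=\langle\eta,H_0\eta\rangle$. Errors are measured by
\[
d(\Psi,\psi)=\min_\alpha\|\Psi-e^{i\alpha}\psi\|_\Sigma .
\]
The functional $E$ is of class $C^4$ in this norm. The nonlinearity is energy-subcritical, and the $\gamma$ term dominates the attraction at high density. Standard theory~\cite{Cauchy} therefore gives global solutions, locally Lipschitz in the data and the controls, along which $E$ changes only through its explicit time dependence.

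A stationary state is an eigenfunction of its own mean-field Hamiltonian,
\begin{equation}
H\psi=\mu\psi,\qquad H=H_0+W-\Omega L_z ,\label{lin}
\end{equation}
with $W=U+\Phi_a[\psi]$. Conversely, any normalized solution $(\psi,W,\Omega)$ of Eq.~\eqref{lin}, which we call a \emph{state}, is stationary for the eGPE at any $a$ if
\begin{equation}
U=W-\Phi_a[\psi].\label{inv}
\end{equation}
Such inverse design is familiar from shortcuts to adiabaticity~\cite{Masuda}. Paths of states are taken continuous with $\psi$ in the domain of $H_0$, so that $U$ is continuous in $H^2$. Since $L_z$ commutes with $H_0$ and $|L_z|\le H_0$, the spectrum of $H$ is discrete, and
\begin{equation}
Q(\eta)\equiv\langle\eta,(H-\mu)\eta\rangle\ge(1-|\Omega|)\|\eta\|_\Sigma^2-C\|\eta\|^2.\label{gard}
\end{equation}
With $\rho_\eta=\re(\bar\psi\eta)$, the second variation of $(E-\mu\|\Psi\|^2)/2$ is
\begin{align}
\cL(\eta)&=Q(\eta)+2\!\int\!\rho_\eta\big[(g+\tfrac32\gamma|\psi|)\rho_\eta+V_{dd}*\rho_\eta\big]\nonumber\\
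&\ge Q(\eta)+2(g-g_{dd})\|\rho_\eta\|^2 .\label{hess}
\end{align}
We call $\psi$ a \emph{strict minimum} if $\cL(\eta)\ge c\|\eta\|_\Sigma^2$ for all $\eta\perp\psi$ and some $c>0$. We call it \emph{stable} if $\cL\ge0$ for $\eta\perp\psi$, with no zero mode other than the rotation of a non-axisymmetric density.

\paragraph{Freezing the density.--}
Let $\psi$ be stationary at $a=a_i$ and $U=0$. Raise the scattering length to a value $a_*$ while applying
\begin{equation}
U(t)=-[g(t)-g_i]\,|\psi|^2-[\gamma(t)-\gamma_i]\,|\psi|^3 .\label{freeze}
\end{equation}
Then $\psi$ remains an exact solution for any ramp speed, and $\cL$ can only increase. We call this step freezing, and its reverse unfreezing.

Freezing does not act on perturbations with $\rho_\eta=0$. We therefore call a state \emph{stiff} if $Q(\eta)>0$ for every nonzero $\eta\perp\psi$ with $\rho_\eta\equiv0$. By Eq.~\eqref{hess}, every stable state is stiff, and a state that is not stiff is not a strict minimum at any $a$. The first part of the next lemma is the penalty argument known from augmented Lagrangians~\cite{Hestenes}.

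\begin{lemma}\label{stiff}
(a) Stiffness persists under small changes of the state. Along a compact path of stiff states, with $U$ given by Eq.~\eqref{inv}, all states are strict minima once $a$ is large enough.

(b) A state is stiff if its zeros lie on countably many smooth curves.
\end{lemma}

\begin{proof}
(a) We claim that $Q+G\|\rho_\eta\|^2\ge\|\eta\|_\Sigma^2/G$ for all $\eta\perp\psi$ and some $G>0$. Otherwise there are $\eta_j\perp\psi$ with $\|\eta_j\|_\Sigma=1$ and $Q(\eta_j)+j\|\rho_{\eta_j}\|^2<1/j$. A subsequence converges to some $\eta$, weakly in the energy norm and strongly in $L^2$. Equation~\eqref{gard} gives $\eta\ne0$ and $\rho_\eta=0$, and lower semicontinuity gives $Q(\eta)\le0$. This contradicts stiffness. The forms depend continuously on the state, so the claim holds for nearby states with $2G$ in place of $G$. One value of $G$ thus serves a compact path, and by Eq.~\eqref{hess} it suffices that $2(g-g_{dd})\ge G$.

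(b) The zero set $Z$ is closed, has zero capacity, and has a connected complement. If $\rho_\eta=0$, then $\eta=iv\psi$ outside $Z$, with $v$ real. When $\eta$ is bounded and compactly supported away from $Z$, Eq.~\eqref{lin} and an integration by parts give $Q(\eta)=\frac12\int|\psi|^2|\nabla v|^2$. A general $\eta$ of this form is a limit of such functions in the energy norm: truncate $|\eta|$, then multiply by real cutoffs, which is possible because $Z$ has zero capacity. Fatou's lemma gives $Q(\eta)\ge\frac12\int|\psi|^2|\nabla v|^2$. This is positive unless $v$ is constant, in which case $\eta\perp\psi$ forces $\eta=0$.
\end{proof}

Strict minima can be followed slowly. Nonlinear adiabatic theorems are proved in Refs.~\cite{Adiab}. We need a version that allows for rotation, vortices and imperfect data.

\begin{lemma}\label{adia}
Fix $a$, and let $\psi_s$, $0\le s\le1$, be a continuous branch of strict minima for smooth controls $U_s,\Omega_s$. There are $C,\delta_0>0$, independent of $T$, such that solutions of Eq.~\eqref{egp} with $s=t/T$ obey
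\[
d\big(\Psi(t),\psi_{t/T}\big)\le C\big[d\big(\Psi(t'),\psi_{t'/T}\big)+1/T\big]
\]
for all $t,t'\in[0,T]$, whenever the bracket is below $\delta_0$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/T$, $(u,v)=\re\langle u,v\rangle$ and $S_s=(E_s-\mu_s\|\Psi\|^2)/2$. We also write $\cL$ for the symmetric real-linear operator of the form~\eqref{hess}. By the implicit function theorem the branch is $C^3$ up to a phase. We choose the phase so that $\langle\psi,\psi'\rangle=0$, where a prime denotes $d/ds$.

Write $\Psi=e^{i\alpha}(\psi+\eta)$ with $\eta$ small and $(\psi,i\eta)=0$. Then $\|\eta\|_\Sigma$ is comparable to $d$, and normalization gives $(\psi,\eta)=-\|\eta\|^2/2$. Hence $D=S_s(\Psi)-S_s(\psi)$ is comparable to $d^2$. With $\nu=\dot\alpha+\mu_s$, the eGPE becomes
\[
i(\epsilon\psi'+\dot\eta)-\nu(\psi+\eta)=\cL\eta+O(d^2)
\]
in the dual of the energy space. Pairing with $\psi$ and using $(\psi,i\dot\eta)=-\epsilon(\psi',i\eta)$ gives $\nu=O(d)$. Pairing with $\psi'$ then gives
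\[
(\psi',i\dot\eta)=(\psi',\cL\eta)+O(d^2).
\]
Differentiating the stationary equation shows that the gradient of $\partial_sS_s$ at $\psi$ is $-\cL\psi'$. Therefore
\begin{align*}
\dot D&=\epsilon\,[\partial_sS_s(\psi+\eta)-\partial_sS_s(\psi)]\\
&=-\epsilon(\psi',\cL\eta)+O(\epsilon d^2).
\end{align*}
For a large constant $A$, the quantity $K=D+\epsilon(\psi',i\eta)+A\epsilon^2$ is comparable to $d^2+\epsilon^2$. The terms containing $\cL$ cancel in its derivative, so $|\dot K|\le C_1(\epsilon d^2+\epsilon^2d)\le C_2\epsilon K$. Over a time $1/\epsilon$, in either direction, $K$ changes by at most a factor $e^{C_2}$. For small $\delta_0$ this also keeps $\eta$ in the range where the expansions hold.
\end{proof}

\paragraph{Crossing from the superfluid to the supersolid.--}
It remains to find a path of stiff states. A vortex-free condensate at rest is the lowest eigenfunction of its $H$. A rotating supersolid may be an arbitrary excited eigenfunction, possibly a degenerate one. A path between them must change the level index and must not lose stiffness, which can happen when $\psi$ develops a nodal surface, as in a dark soliton.

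\begin{proposition}\label{conn}
For every $\Omega_*\in(0,1)$, the stiff states with $|\Omega|<\Omega_*$ form a path-connected set.
\end{proposition}

We use potentials $W_p=\sum_jp_je^{-|\x-\y_j|^2/\sigma^2}$, with any fixed $\sigma$, a dense sequence of centers $\y_j$, and real $p\in\ell^1$. They are dense in $H^2$, and their eigenfunctions are real-analytic. The zero set of such a function either contains a piece of analytic surface or lies on countably many curves. In the second case the state is stiff by Lemma~\ref{stiff}(b).

Let $\cP=\ell^1\times(0,\Omega_*)$ be the set of parameters $(p,\Omega)$. We say that a subset has codimension at least $J$ if it is covered by countably many images of separable Banach manifolds under smooth Fredholm maps of index at most $-J$. By the Sard-Smale and transversality theorems~\cite{Smale}, such a set contains no submanifold of codimension less than $J$. If $J\ge2$, its complement is dense and path connected. Part (a) below is a standard level-crossing count~\cite{Teytel}. Part (b) uses the Green function in the spirit of Ref.~\cite{Uhlenbeck}, and is false without rotation.

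\begin{lemma}\label{gen}
(a) The set $\cD\subset\cP$ where $H$ has a degenerate level has codimension at least $2$.

(b) The set $\cN\subset\cP$ where some eigenfunction vanishes on a piece of surface has codimension at least $J$ for every $J$.
\end{lemma}

\begin{proof}
Fix a point of $\cP$ and a level $\mu$, with eigenspace $\cE$ of dimension $m$, projector $P$ and reduced resolvent $R$. At nearby parameters, $P(p,\Omega)$ denotes the projector onto the cluster of levels that emerges from $\mu$.

(a) Let $m\ge2$. The cluster stays unsplit where the traceless part of its $m\times m$ effective Hamiltonian vanishes. The $p$ derivative of this map is the traceless part of $P\,\delta W P$. If it had rank at most one, all matrices $P\,\delta WP$ would commute. Two vectors of a common eigenbasis would then satisfy $\int\delta W\,\bar e_1e_2=0$ for all $\delta W$, so $\bar e_1e_2\equiv0$. Analyticity excludes this. Thus the triples $(p,\Omega,\mu)$ with multiplicity exactly $m$ project locally into a submanifold of codimension $2$. By separability, countably many neighborhoods cover them.

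(b) Let $\psi\in\cE$ vanish on a piece of surface $\Gamma$. By uniqueness for the Cauchy problem, we may shrink $\Gamma$ so that the normal derivative $b$ of $\psi$ never vanishes. After a constant phase change and further shrinking, $\re b>0$.

Nearby eigenfunctions have the form $P(p,\Omega)\eta$ with $\eta\in\cE$. Near $\Gamma$ the real part of this function vanishes exactly on an analytic graph over $\Gamma$. Let $F(\x;p,\Omega,\eta)$ be its imaginary part at the point of the graph above $\x\in\Gamma$. If the eigenfunction has a nodal surface there, analyticity gives $F=0$ for all $\x$ in the connected set $\Gamma$. At the base point $\delta\psi=-R\,\delta W\psi$, so the $p$ derivative of $F$ is a nonzero multiple of
\[
\Lambda_\x(\delta W)=\im\big[\bar b(\x)\,(R\,\delta W\psi)(\x)\big].
\]
We show below that these functionals span an infinite-dimensional space. We can then choose $J+2m$ points with independent $\Lambda_\x$. The equations $F=0$ at these points define locally a manifold of triples $(p,\Omega,\eta)$, whose projection to $\cP$ has index $-J$. The quadruples $(p,\Omega,\psi,\x)$, with $\x$ on a nodal surface of $\psi$ and $\nabla\psi(\x)\ne0$, form a separable metric space. Countably many such neighborhoods therefore cover them, which proves (b).

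Near $\Gamma$, $\psi$ is the signed distance to $\Gamma$ times a smooth nonvanishing function, whose phase we call $\varphi$. The field
\[
{\bf w}=\nabla\varphi-\Omega\,{\bf e}_z\times\x,\qquad\nabla\times{\bf w}=-2\Omega\,{\bf e}_z\neq0,
\]
is smooth across $\Gamma$. Pass to a piece of $\Gamma$ on which ${\bf w}$ vanishes either nowhere or everywhere.

Suppose that the $\Lambda_\x$ span a finite-dimensional space. Then this piece contains finitely many distinct points $\x_j$, with nonzero real coefficients $c_j$, such that $\sum c_j\Lambda_{\x_j}=0$ and $\sum c_j\bar b(\x_j)e(\x_j)=0$ for all $e\in\cE$. The $L^2$ function $\chi=R\sum c_jb(\x_j)\delta_{\x_j}$ then satisfies
\[
\im(\bar\chi\psi)\equiv0,\qquad(H-\mu)\chi=\sum_jc_jb(\x_j)\delta_{\x_j}.
\]
By the first relation, $\chi$ is a real multiple of $e^{i\varphi}$ near $\x_1$. By the second, $|\chi(\x)|^2$ is asymptotic to a positive multiple of $|\x-\x_1|^{-2}$, and the current is conserved away from $\x_1$:
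\[
\nabla\cdot(|\chi|^2{\bf w})=0 .
\]
For the flow $X_t$ of ${\bf w}$ this means $|\chi(X_t\x)|^2\det DX_t(\x)=|\chi(\x)|^2$.

If ${\bf w}(\x_1)\ne0$, then $|\chi|$ stays bounded along the streamline that runs into $\x_1$, a contradiction. If ${\bf w}=0$ on the piece, let $M=D{\bf w}(\x_1)$. The limit $\x\to\x_1$ gives $|e^{tM}{\bf v}|^2=\det(e^{tM})|{\bf v}|^2$ for all ${\bf v}$. Since $M$ annihilates the tangent plane, the determinant is one, and so $M$ is antisymmetric. An antisymmetric $3\times3$ matrix that annihilates a plane is zero. This contradicts $\nabla\times{\bf w}\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conn}]
We connect any stiff state to the Gaussian ground state of $H_0$, which is a stiff state with $W=0$ at every $\Omega$.

\emph{Step 1: removing degeneracy.} Let $\cE$ be the eigenspace of $\psi$, $m$ its dimension, and $\cE'$ the part of $\cE$ orthogonal to $\psi$. The real-linear map that sends $\delta W$ to the projection of $\delta W\psi$ on $\cE'$ is onto. Otherwise some nonzero $\eta\in\cE'$ would have $\rho_\eta=0$ and $Q(\eta)=0$, contrary to stiffness.

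Up to a factor, write nearby eigenfunctions as $\psi+\xi$ with $\xi\perp\psi$. If $\mu$ is taken to be the Rayleigh quotient, Eq.~\eqref{lin} is equivalent to its projection orthogonal to $\psi$. The linearization of that projection in $(\xi,W)$ is onto, by the previous paragraph. Nearby states, modulo phase, thus form a smooth manifold on which $\Omega$ can be varied. We move within it, staying stiff, to $\Omega\ne0$. By complex conjugation we may assume $\Omega>0$. We move further to a point where $m$ is locally minimal, and hence locally constant.

Suppose that $m\ge2$. The projection of the manifold to $(W,\Omega)$ has kernel and cokernel of constant real dimension $2m-2$. Its image is locally a submanifold $\mathcal S$ of that codimension, along which the level does not split. At each point of $\mathcal S$, consider the variations $\delta W$ with $P\,\delta W\psi=0$. They are tangent to $\mathcal S$, so $P\,\delta WP$ is a multiple of $P$, and hence is zero. Since $P\,\delta W\psi=0$ amounts to $2m-1$ real conditions, the products $\bar\eta_1\eta_2$ with $\eta_{1,2}\in\cE$ span a complex space $\mathcal V$ of dimension at most $2m-1$.

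The $W_p$ form a dense subspace, so the parameters with $(W_p,\Omega)\in\mathcal S$ form a nonempty submanifold of $\cP$ of finite codimension. At any of its points, take $h=\rho_\eta\in\mathcal V$ with $0\ne\eta\in\cE'$. This function is nonzero by stiffness and has zero integral. It changes sign, and so it vanishes on a surface. In $\bar\cE\otimes\cE$, the tensors that multiplication maps into $\mathbb Ch$ form a subspace of codimension at most $2m-2$. The product tensors form a closed algebraic cone of dimension $2m-1$. By the projective dimension theorem the two share a nonzero element $\bar\eta_1\otimes\eta_2$. Analyticity gives $\bar\eta_1\eta_2\not\equiv0$, so $h$ is a multiple of $\bar\eta_1\eta_2$, and one of the factors has a nodal surface. The whole submanifold thus lies in $\cN$, contradicting Lemma~\ref{gen}(b). Hence $m=1$, and $\mu$ is a simple level, say the $k$th.

\emph{Step 2: a vortex-free state of index $k$.} For the plug $W=c/(2r^2)$ the spectrum is explicit. Measured from the positive axisymmetric eigenfunction, the levels are
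\[
\Delta_l+2j+\lambda j',\qquad\Delta_l=\sqrt{l^2+c}-\sqrt c-\Omega l,
\]
with $l\in\mathbb Z$ and integers $j,j'\ge0$. Choose $\Omega=(k-\frac12)/(2\sqrt c)$. Then $\Delta_l\le0$ exactly for $0\le l\le(k-\frac12)/(1-\Omega^2)$, with equality only at the ends of this interval. Also $\Delta_l\ge-\sqrt c\,\Omega^2$ for all $l$, and this bound tends to zero as $c\to\infty$. For large $c$ we therefore have $\Omega<\Omega_*$, and the positive eigenfunction belongs to a simple level with exactly $k-1$ levels below it. The admissible plugs
\begin{equation}
W^{(\kappa)}=\frac{c\,e^{-\kappa|\x|^2}}{2(r^2+\kappa)}\label{plug}
\end{equation}
increase to $c/(2r^2)$ as $\kappa\downarrow0$. By monotone convergence of forms and compactness of the resolvent, the eigenvalues converge, both in the full space and at $L_z=0$. The same conclusion thus holds for small $\kappa$.

Now scale this plug down to zero. The ground state of $H_0+tW^{(\kappa)}$, $0\le t\le1$, is positive and axisymmetric. It solves Eq.~\eqref{lin} at every $\Omega$, it is stiff by Lemma~\ref{stiff}(b), and it ends at the Gaussian. Its index may change through level crossings on the way, which does not affect stiffness.

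\emph{Step 3: joining the two.} Steps 1 and 2 provide two stiff states, each with a simple $k$th level. These properties are open, so each state can be moved to one whose parameters lie in $\cP\setminus(\cD\cup\cN)$. By Lemma~\ref{gen} that set is path connected. Along a path in it, the $k$th eigenfunction varies continuously and has no nodal surface, so it is stiff.
\end{proof}

\paragraph{Crossing from the supersolid to the superfluid.--}
Proposition~\ref{conn} also provides a way back, but it does not say how the vortex lines move on the way. For a symmetric crystal at rest, there is an explicit path that keeps the vortex in place and creates no other.

Let $n\ge3$, and let $q$ be an integer with $|q|<n/2$. Denote by $\cH_q$ the space of functions with $\psi(\theta+2\pi/n)=e^{2\pi iq/n}\psi(\theta)$. A potential is \emph{symmetric} if it is invariant under $\theta\to\theta+2\pi/n$ and $\theta\to-\theta$. A function in $\cH_q$ is \emph{mirror symmetric} if $\psi(-\theta)=\bar\psi(\theta)$. Part (a) below is a three-dimensional version of a planar result of Helffer \emph{et al.}~\cite{Helffer}.

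\begin{proposition}\label{melt}
Let $\Omega=0$, and let $W$ and $U$ be symmetric.

(a) The lowest level of $H_0+W$ in $\cH_q$ is simple. Its eigenfunction has no zero off the $z$ axis, and winds $q$ times around it.

(b) For every $a>0$, $E$ has a minimizer among the mirror-symmetric functions in $\cH_q$. Every such minimizer is stationary, and is the lowest eigenfunction in $\cH_q$ of its own $H$. In particular, it is stiff.

(c) For $a\ge a_{dd}$, a stationary state that is the lowest eigenfunction in $\cH_q$ of its own symmetric $H$ is, up to a phase, the unique minimizer of $E$ in $\cH_q$. It is a strict minimum within $\cH_q$.
\end{proposition}

\begin{proof}
For $q=0$, parts (a) and (b) follow from the usual positivity of ground states. Negative $q$ follow by conjugation. In these two parts we thus take $q>0$ and set $\beta=\pi q/n\in(0,\pi/2)$.

(a) The lowest eigenspace is spanned by mirror-symmetric functions $u+iv$. These are determined by their values in the wedge $0<\theta<\pi/n$, subject to $v=0$ on the first wall and $v=u\tan\beta$ on the second. Replacing $(u,v)$ by $(|u|,|v|)$ in the wedge preserves these conditions, the density and the kinetic energy. The result is again a lowest eigenfunction, so $|u|$ and $|v|$ are nonnegative solutions of the real Schr\"odinger equation in the wedge.

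By symmetry, $|u|\cos\beta+|v|\sin\beta$ has zero normal derivative on the second wall. The strong maximum principle and Hopf's lemma make it positive there, away from the axis. Hence $|u|$ and $|v|$ are both positive on that wall, and so throughout the open wedge. On the first wall $|u|$ has zero normal derivative, so it is positive there too. Thus $u$ and $v$ have a fixed common sign. No two such functions are orthogonal, which proves simplicity. The phase advances by $\beta$ across each of the $2n$ wedges, giving winding $q$.

(b) A minimizer exists because the energy space embeds compactly in $L^p$ for $2\le p<6$. It is stationary because the gradient of $E$ has the same symmetries as the function. The replacement above gives another minimizer with the same $H$ and the same Rayleigh quotient. That minimizer is an eigenfunction, and it is not orthogonal to the one found in (a). Both minimizers therefore belong to the lowest level. Stiffness follows from Lemma~\ref{stiff}(b).

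(c) For $a\ge a_{dd}$ the interaction energy is convex in the density, so $E[\phi]-E[\psi]\ge Q(\phi)$ for normalized $\phi$. Also $\cL\ge Q$, by Eq.~\eqref{hess}. The gap above the simple level gives both claims.
\end{proof}

Take a state from (b) with $U=0$, however deep its density modulation. Freeze it at any $a_*\ge a_{dd}$, and then switch the potential off linearly in a time $T$. By Proposition~\ref{melt} and the implicit function theorem, the minimizers in $\cH_q$ form one smooth branch that starts at the frozen state. Every state on this branch has winding $q$ and no zero off the axis. At $U=0$, uniqueness makes the minimizer an eigenfunction of $L_z$, necessarily with eigenvalue $q$. The eGPE preserves $\cH_q$, so Lemma~\ref{adia} applies within it.

The droplets thus melt with no rotation and no phase transition, leaving the axisymmetric vortex up to an error $O(1/T)$. The switch-off works for any symmetric pattern, such as $n$ equal tweezers, and one and the same ramp carries the minimizer of each $\cH_q$ to the superfluid with charge $q$. This estimate covers perturbations within $\cH_q$. To cover all perturbations, interpolate $W$ linearly instead of $U$, follow the stiff eigenfunction of (a), and choose $a_*$ as in Lemma~\ref{stiff}(a).

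\paragraph{Protocol for creating and imaging vortices.--}
We now combine these results.

\begin{theorem}
Let $\psi_i$ and $\psi_f$ be stationary states of the bare trap ($U=0$), with parameters $(a_i,\Omega_i)$ and $(a_f,\Omega_f)$. Assume that each is stable, or more generally stiff. Let $\max(|\Omega_i|,|\Omega_f|)<\Omega_*<1$. Then there are a scattering length $a_*$, smooth controls $U_s,\Omega_s$ with $|\Omega_s|<\Omega_*$, and constants $C,\delta_0>0$ independent of $T$, with the following property.

Freeze $\psi_i$ at $a_*$ in a fixed time, sweep $s=t/T$ from $0$ to $1$, and unfreeze $\psi_f$ to $a_f$ in a fixed time. The errors $d_{\rm in}=d(\Psi_{\rm in},\psi_i)$ and $d_{\rm out}=d(\Psi_{\rm out},\psi_f)$ satisfy
\begin{equation}
d_{\rm out}\le C\Big(d_{\rm in}+\frac1T\Big),\quad d_{\rm in}\le C\Big(d_{\rm out}+\frac1T\Big),\label{main}
\end{equation}
each whenever its bracket is below $\delta_0$. During the sweep, the same bounds hold for the distance to a branch of strict minima.
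\end{theorem}

\begin{proof}
Proposition~\ref{conn} gives a path of stiff states from $(\psi_i,\Phi_{a_i}[\psi_i],\Omega_i)$ to $(\psi_f,\Phi_{a_f}[\psi_f],\Omega_f)$. By Lemma~\ref{stiff}(a), Eq.~\eqref{inv} turns it into a branch of strict minima for some $a_*\ge a_i,a_f$. Its end potentials are those produced by freezing. Replace the continuous controls by uniformly close smooth ones with the same ends. The implicit function theorem, which applies uniformly on the compact path, gives a nearby branch of strict minima with the same end states. Lemma~\ref{adia} now bounds the sweep. During freezing and unfreezing, $\psi_i$ and $\psi_f$ are exact solutions, so Lipschitz dependence on the data contributes only a constant factor.
\end{proof}

For nucleation, let $\psi_i$ be the ground state at rest in the superfluid phase. It is positive, and hence stiff. The target $\psi_f$ can be any stable supersolid, with any numbers of droplets and vortices. One example is the three-droplet ground state with a vortex computed in Ref.~\cite{Sindik}, provided it has no accidental zero mode. It is reached with any $\Omega_*>0.16\,\omega_\perp$, compared with the $0.3\,\omega_\perp$ used there. The gap between the energetic and the dynamical threshold is thus closed.

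No stability assumption is needed for the states of Proposition~\ref{melt}(b). The same is true of the centered vortex that minimizes $E$ among functions $f(r,z)e^{iq\theta}$, at any $a$, since its profile can be taken positive off the axis. These states are stiff and stationary at $\Omega=0$, so they are reached with \emph{arbitrarily small} $\Omega_*>0$. This is optimal for a path of stationary states. If $\Omega_s\equiv0$, the lowest level of $H$ is always simple and isolated, so a branch that starts positive stays positive and never contains a vortex.

For these targets the path is explicit. Take $q>0$, and let $f_0$ and $f_qe^{iq\theta}$ be the lowest eigenfunctions of $H_0+W^{(\kappa)}$ with $L_z=0$ and $L_z=q$. First interpolate $W$ linearly to the plug~\eqref{plug}, following the positive eigenfunction at $\Omega=0$. Next set $\Omega$ to the value at which the two levels cross, and follow
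\[
\psi_s=f_0\cos\frac{\pi s}2+f_qe^{iq\theta}\sin\frac{\pi s}2 .
\]
Its zeros lie on curves, because $f_q/f_0$ is analytic for $r>0$ and is not constant. Finally return to $\Omega=0$ and interpolate $W$ to that of the target, following Proposition~\ref{melt}(a). The middle step is an exact three-dimensional counterpart of a weak link rotating in a ring~\cite{Link}. As $\kappa\to0$, the crossing occurs at $\Omega=(\sqrt{q^2+c}-\sqrt c)/q$, and $f_0$ peaks at $r=c^{1/4}$. For $^{164}$Dy with $\omega_\perp=2\pi\times60$~Hz, one vortex enters at $\Omega=0.03\,\omega_\perp$ through a ring of radius $4.1\,\mu$m.

For detection, apply the theorem again, from the prepared supersolid to the desired vortex state of the superfluid. All residual modulations and displacements are then $O(1/T)$ in the energy norm. Since $\psi_f$ is a critical point, the excess energy is $O(T^{-2})$. If $\psi_f$ is stable in some rotating frame, conservation of the energy in that frame keeps the error of the same order at all later times, up to a rotation. The second inequality in Eq.~\eqref{main} makes the readout meaningful: an output close to the vortex state can only come from an input close to the intended supersolid.

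The error also controls the circulation. Consider a solid torus made of parallel circles, on which $|\psi_f|$ is bounded below. On each circle $\sup|\eta|^2\le C\oint(|\eta|^2+|\nabla\eta|^2)$, where $\eta$ is the deviation from $\psi_f$. By Chebyshev's inequality, the winding of $\Psi_{\rm out}$ equals that of $\psi_f$ on all but a fraction $O(d_{\rm out}^2)$ of the circles.

Imperfect controls are tolerated as well. The constants in the proof are uniform under small changes of the controls in the $C^2$ norm in $s$, with potentials measured in $H^2$. A change of size $\delta$ moves the branch by $O(\delta)$, and so adds $O(\delta)$ to the bounds~\eqref{main}, independently of $T$. In particular, finitely many co-rotating Gaussian wells and bumps of a fixed width achieve any prescribed accuracy.

\paragraph{Conclusions.--}
We have proved that all stable stationary states of a trapped dipolar condensate, superfluid or supersolid and with any vortex content, are adiabatically connected through energy minima. Slow deformation along steady states is an established idea in control theory, where the path is stabilized by feedback~\cite{Coron}. Here the contact interaction provides the stabilization, and an arbitrarily slow rotation removes the nodal surfaces that could obstruct it.

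The cost, compared with Ref.~\cite{Sindik}, is a three-dimensional shaped potential and an excursion to a larger scattering length. For general targets the theorem proves that a path exists without constructing it. We have not estimated $C$, or $a_*$ outside the symmetric case, where $a_{dd}$ suffices for melting. The eGPE also omits three-body losses and the thermal cloud. Whether the sweep fits within the lifetime of a given sample remains a question for numerical or experimental work.

\end{document}
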